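\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2cm,bottom=2.5cm,top=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[A short proof of dispersion in the Friedlander domain]{A short proof of large time dispersion for the wave and Klein-Gordon equations in the Friedlander domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ivanovici's global in time dispersive estimates for the wave and Klein-Gordon equations in the Friedlander domain, in every dimension and at all frequencies. We bound each gallery mode by van der Corput's second derivative test and add the absolute values. No parametrix, Poisson summation or count of reflected waves is needed. The sharp exponent $1/4$ comes from a monotonicity property of the phase.
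\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\geq 2$. The Friedlander domain is the half-space $\Omega_d=\{(x,y):x>0,\ y\in\R^{d-1}\}$ with the operator $\Delta_F=\partial_x^2+(1+x)\Delta_y$. It is the standard model of a strictly convex domain. For $m\in\{0,1\}$ and $a>0$ we study the solution $u^m(t,x,a,y)$ of
\begin{equation}\label{KG}
\left\{\begin{array}{l}
(\partial_t^2-\Delta_F+m^2)u=0\quad\text{in }\Omega_d,\\
u|_{t=0}=\delta_{(a,0)},\quad \partial_tu|_{t=0}=0,\\
u|_{\partial\Omega_d}=0.
\end{array}\right.
\end{equation}
Thus $u^m=\cos(t\sqrt{m^2-\Delta_F})\delta_{(a,0)}$, where $\Delta_F$ is the Dirichlet realization on $L^2(\Omega_d,dx\,dy)$.

In flat space, the part at frequency $1/h$ of a wave issued from a point is $O(h^{-d}(h/|t|)^{(d-1)/2})$. Inside a convex domain the reflected rays form caustics, and the decay is slower. Ivanovici, Lebeau and Planchon \cite{ILP14} proved that in $\Omega_d$, for short times, exactly $1/4$ is lost in the exponent. They refined their analysis in \cite{ILP21} and, with Lascar, extended it to general strictly convex domains \cite{ILLP}. Ivanovici \cite{Iv} obtained the global in time result for \eqref{KG}.

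These proofs, and the recent ones for other boundary conditions \cite{ISS,SS}, write the solution as a sum of reflected waves. In \cite{Iv} this is done by a Poisson formula for the zeros of the Airy function. One then counts the waves that overlap, bounds each of them by the estimates for degenerate oscillatory integrals of \cite{ILP21}, and returns to the eigenfunction expansion for very small angles or very long times. We show that the eigenfunction expansion alone gives the whole theorem.

\begin{thm}[{\cite[Theorem 1]{Iv}}]\label{main}
Let $\psi_1\in C_0^\infty((0,\infty))$, and let $\phi\in C_0^\infty((-2,2))$ be equal to $1$ on $[0,\frac32]$. There is a constant $C$ such that, for all $a>0$, $(x,y)\in\Omega_d$, $h\in(0,1)$ and $t\in\R$,
\begin{align}
|\psi_1(h\sqrt{-\Delta_F})u^m(t,x,a,y)|&\leq Ch^{-d}\min\big\{1,(h/|t|)^{\frac{d-2}2+\frac14}\big\},\qquad m\in\{0,1\},\label{HF}\\
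|\phi(\sqrt{-\Delta_F})u^0(t,x,a,y)|&\leq C\min\big\{1,|t|^{-\frac{d-1}2}\big\},\label{LFW}\\
|\phi(\sqrt{-\Delta_F})u^1(t,x,a,y)|&\leq C\min\big\{1,|t|^{-\frac{d-2}2-\frac13}\big\}.\label{LFKG}
\end{align}
\end{thm}

We describe the proof first for $d=2$. The $k$-th gallery mode is a one-dimensional oscillatory integral, in the tangential frequency $\theta$, with two Airy factors. We use no cancellation between modes. The reason this is affordable is homogeneity. If $m=0$ and $-\omega_k$ is the $k$-th zero of $\Ai$, the substitution $\theta=\omega_k^{3/2}u$ turns each phase into $\omega_k^{3/2}$ times a function independent of $k$. So $k$ plays the role of the radial frequency, which gives no decay on the wave front in flat space either.

The main new step is Proposition \ref{turning}. Once the Airy factors are written as exponentials, the second derivative of the phase, multiplied by $\theta^{4/3}$, is either bounded away from zero or monotone. It can therefore be small only on one short interval. At relative distance $\delta$ from the turning point this gives a gain $M^{-1/3}\delta^{-1/6}$, where $M$ is the large parameter, while the size of the integrand gives $\delta^{1/2}$. The two bounds meet at $M^{-1/4}$. This one argument covers tangential and transverse waves, all times, and all positions of the source.

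Estimating individual modes is an idea of \cite[Section 3]{ILP14}, where it is used for $a\leq h^{1/2}$. It is used in \cite{Iv} for small angles, very long times and low frequencies. The inflection point of the Klein-Gordon phase, which produces the exponent $1/3$ in \eqref{LFKG}, was also found in \cite{Iv}. What we add is a bound for one mode that is uniform across its turning points. Our method does not locate the caustics in space-time, as is needed for the optimality result of \cite{ILP14} and the Strichartz estimates of \cite{ILP21}.

For $d\geq3$ we follow \cite{ILP14,Iv} in integrating over the direction of the tangential frequency. This requires the wave to be small near $y=0$, a fact that \cite{Iv} takes from \cite{ILLP}. We prove a version valid for all times and frequencies (Lemma \ref{velocity}). The outside results we use are classical: the asymptotics of the Airy function and of the Fourier transform of the sphere, van der Corput's lemma, and von Neumann's inequality.

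Throughout, $A\lesssim B$ stands for $A\leq CB$ with $C$ depending only on $d$ and the cut-off functions, and $A\sim B$ for $A\lesssim B\lesssim A$.

\section{The half-wave propagator: spectral analysis and reduction to 2D}

We need the following properties of the Airy function \cite[\S\S9.2, 9.7, 9.9, 9.11]{DLMF}. For $z>0$,
\begin{equation}\label{airy}
\Ai(-z)=\sum_\pm e^{\pm\frac23iz^{3/2}}\Psi_\pm(z),\qquad |\Psi_\pm(z)|\lesssim z^{-1/4},\quad|\Psi_\pm'(z)|\lesssim z^{-5/4}.
\end{equation}
Both $\Ai$ and $\Ai'$ decay exponentially at $+\infty$. In particular $|\Ai(z)|\lesssim\min\{1,|z|^{-1/4}\}$ on $\R$. The zeros $-\omega_1>-\omega_2>\dots$ of $\Ai$ satisfy
\begin{equation}\label{zeros}
\omega_1>2,\qquad\omega_k\sim k^{2/3},\qquad\int_0^\infty\Ai^2(x-\omega_k)\,dx=\Ai'(-\omega_k)^2\sim\omega_k^{1/2}.
\end{equation}

For a function $\beta$ on an interval $I$, let $\|\beta\|_{BV}=\sup_I|\beta|+\int_I|\beta'|$. Integration by parts gives
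\begin{equation}\label{abel}
\Big|\int_I\beta w\Big|\leq\|\beta\|_{BV}\sup_{I'}\Big|\int_{I'}w\Big|,
\end{equation}
where $I'$ runs over the subintervals of $I$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} states that, for real $\Phi\in C^2(I)$,
\begin{equation}\label{vdc}
|\Phi''|\geq L>0\ \text{ on } I\quad\Longrightarrow\quad\Big|\int_Ie^{i\Phi}\beta\Big|\lesssim L^{-1/2}\|\beta\|_{BV}.
\end{equation}

\subsection{Spectral analysis}
The Fourier transform in $y$ turns $-\Delta_F$ into the Dirichlet operators $P_\theta=-\partial_x^2+(1+x)\theta^2$ on $L^2(\R_+)$, where $\theta>0$ is the length of the dual variable. The potential tends to infinity, so $P_\theta$ has an orthonormal basis of eigenfunctions. Solving Airy's equation, we find that these and their eigenvalues are
\[
e_k(x,\theta)=\frac{\theta^{1/3}\Ai(\theta^{2/3}x-\omega_k)}{|\Ai'(-\omega_k)|},\qquad\lambda_k(\theta)=\theta^2+\omega_k\theta^{4/3},\qquad k\geq1.
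\]
We may assume that all cut-offs are real. Fix $\psi\in C_0^\infty((0,\infty))$. For a frequency $\mu>0$, large or small, we have $\psi(\mu^{-1}\sqrt{-\Delta_F})u^m=\re K_\mu$, where
\begin{gather}
K_\mu=(2\pi)^{1-d}\int_0^\infty\int_{\mathbb S^{d-2}}e^{i\theta\langle y,\Theta\rangle}\,d\Theta\;G(\theta)\,\theta^{d-2}\,d\theta,\label{defK}\\
G(\theta)=\sum_{k\geq1}e^{it\sqrt{m^2+\lambda_k(\theta)}}\,\psi\big(\mu^{-1}\sqrt{\lambda_k(\theta)}\big)\,e_k(x,\theta)e_k(a,\theta).\label{defG}
\end{gather}
Note that $G(\theta)=0$ unless $\theta\lesssim\mu$. Since $\re K_\mu$ is even in $t$ and symmetric in $(x,a)$, we assume $t>0$ and $x\leq a$. We set
\[
s=\frac t{\sqrt{m^2+\mu^2}}.
\]

We shall also use $P_\theta$ for $\theta$ in the sector $|\arg\theta|<\pi/4$. Let $V=\{u\in H_0^1(\R_+):x^{1/2}u\in L^2\}$ and define $P_\theta:V\to V'$ by
\[
\langle P_\theta u,v\rangle=\int_0^\infty\big(u'\bar v'+\theta^2(1+x)u\bar v\big)\,dx.
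\]
As $\re\theta^2>0$, the Lax-Milgram lemma shows that $P_\theta+z$ is invertible whenever $\re z\geq0$. The inverse is holomorphic in $\theta$, because $P_\theta$ is a polynomial in $\theta$. For $b>0$ and $\lambda>0$, put
\[
w_b=\mu^2(P_\theta+\mu^2)^{-1}\delta_b\in V,\qquad F(\lambda)=(1+\lambda/\mu^2)^2\,\psi(\sqrt\lambda/\mu)\,e^{it\sqrt{m^2+\lambda}},
\]
and extend $F$ by zero to $\R$.

\begin{lemma}\label{size}
We have $\|w_b\|_{L^2}^2\leq\mu$ for $|\arg\theta|<\pi/4$. For $\theta>0$,
\begin{equation}\label{Gop}
G(\theta)=\int_0^\infty\big(F(P_\theta)w_a\big)\,w_x.
\end{equation}
In particular $|G(\theta)|\lesssim\mu$ and $|K_\mu|\lesssim\mu^d$.
\end{lemma}

\begin{proof}
Let $E=\|w_b'\|^2+\mu^2\|w_b\|^2$. Testing the equation for $w_b$ against $w_b$ and taking real parts gives $E\leq\mu^2|w_b(b)|$. Also $|w_b(b)|^2\leq2\|w_b\|\|w_b'\|\leq E/\mu$. Hence $E\leq\mu^3$. For real $\theta$, the $k$-th coefficient of $w_b$ in the eigenbasis is $(1+\lambda_k/\mu^2)^{-1}e_k(b,\theta)$, and \eqref{Gop} follows.
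\end{proof}

\subsection{Reduction to two dimensions}
For $\rho\in2^{\Z}$ define
\[
N_\rho=\sup\Big\{\Big|\int_Ie^{ir\theta}G(\theta)\,d\theta\Big|:\ r\in\R,\ I\subset[\rho/2,2\rho]\text{ an interval}\Big\}.
\]
This quantity does not depend on $d$. It vanishes unless $\rho\lesssim\mu$, and Lemma \ref{size} gives
\begin{equation}\label{trivial}
N_\rho\lesssim\mu\rho.
\end{equation}

\begin{prop}\label{reduction}
For every $\mu>0$,
\[
|K_\mu|\lesssim s^{-\frac{d-2}2}\Big(\mu s^{-1/2}+\sum_{\rho\in2^{\Z}}N_\rho\Big).
\]
\end{prop}

For $d=2$ this is immediate from \eqref{defK}. For $d\geq3$ we need to know that waves of tangential frequency $\rho$ have left the region $|y|\ll s\rho$. This is a minimal velocity estimate in the sense of \cite{HSS}. We prove it by a complex translation of the Fourier variable, a device that goes back to Combes and Thomas \cite{CT}; see \cite{SW} for its use in maximal velocity bounds.

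\begin{lemma}\label{velocity}
There is $c>0$, depending only on $\psi$, with the following property. If $\chi\in C_0^\infty((\frac12,2))$ and $r\in\R$ satisfies $|r|\leq cs\rho/2$, then
\[
\Big|\int e^{ir\theta}\chi(\theta/\rho)G(\theta)\,d\theta\Big|\lesssim\mu\rho\,(1+s\rho^2)^{-d}.
\]
\end{lemma}

\begin{proof}
We may assume $\rho\lesssim\mu$.

\emph{Step 1: replacing $F$ by a holomorphic function.} Write $F(\lambda)=\int e^{i\sigma\lambda}\hat F(\sigma)\,d\sigma$, so that
\[
\hat F(\sigma)=\frac{\mu^2}{2\pi}\int e^{i(t\sqrt{m^2+\mu^2u}-\sigma\mu^2u)}(1+u)^2\psi(\sqrt u)\,du.
\]
On the support of the integrand, every derivative of $u\mapsto t\sqrt{m^2+\mu^2u}$ is $O(s\mu^2)$, and the first is at least $2cs\mu^2$ for some $c>0$. For $\sigma\leq cs$, repeated integration by parts therefore gives $|\hat F(\sigma)|\lesssim\mu^2(1+s\mu^2+|\sigma|\mu^2)^{-d-1}$. Hence
\begin{equation}\label{Fplus}
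F_+(\lambda):=\int_{cs}^\infty e^{i\sigma\lambda}\hat F(\sigma)\,d\sigma\qquad\text{satisfies}\qquad\sup_{\R}|F-F_+|\lesssim(1+s\mu^2)^{-d}.
\end{equation}
The functions $F_+$ and $e^{-ics\lambda}F_+$ are holomorphic in the upper half-plane and continuous on its closure. They tend to zero at infinity, and they are $O(1)$ on $\R$ by \eqref{Fplus}. The maximum principle gives
\begin{equation}\label{Fdecay}
|F_+(\lambda)|\lesssim e^{-cs\im\lambda},\qquad\im\lambda\geq0.
\end{equation}

\emph{Step 2: continuation in $\theta$.} Let $\Sigma=\{\theta\neq0:0\leq\arg\theta<\pi/4\}$. For $\theta\in\Sigma$ put $\kappa=\im\theta^2\geq0$ and $S=P_\theta-i\kappa$. If $u\in V$ and $Su\in L^2$, then
\[
\|(S+i)u\|^2-\|(S-i)u\|^2=4\im\langle Su,u\rangle=4\kappa\int_0^\infty x|u|^2\,dx\geq0.
\]
So $T=(S-i)(S+i)^{-1}$ is a contraction on $L^2$, and $(P_\theta+i)^{-1}=-i(1-T)(2+\kappa-\kappa T)^{-1}$. Von Neumann's inequality \cite{vN} states that $\|g(T)\|\leq\sup_{|z|\leq1}|g(z)|$ for every Hilbert space contraction $T$ and every $g$ holomorphic near the closed unit disc. The map $z\mapsto-i(1-z)/(2+\kappa-\kappa z)$ sends that disc onto the closure of $\{(\lambda+i)^{-1}:\im\lambda\geq\kappa\}$. Hence, if $\Pi(\lambda)$ is a polynomial in $(\lambda+i)^{-1}$,
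\begin{equation}\label{vonN}
\|\Pi(P_\theta)\|_{L^2\to L^2}\leq\sup_{\im\lambda\geq\kappa}|\Pi(\lambda)|.
\end{equation}
Polynomials are dense in the disc algebra, so $F_+$ is a uniform limit on $\{\im\lambda\geq0\}$ of such functions $\Pi_j$. By \eqref{vonN} and Lemma \ref{size}, the functions $\int_0^\infty(\Pi_j(P_\theta)w_a)w_x$ converge uniformly on $\Sigma$. Their limit $G_+(\theta)$ is continuous on $\Sigma$ and holomorphic in its interior. From \eqref{Gop} and \eqref{Fplus}--\eqref{vonN} we obtain
\[
|G_+(\theta)|\lesssim\mu e^{-cs\im\theta^2}\quad(\theta\in\Sigma),\qquad|G(\theta)-G_+(\theta)|\lesssim\mu(1+s\mu^2)^{-d}\quad(\theta>0).
\]
As $\rho\lesssim\mu$, it is enough to prove the lemma with $G_+$ in place of $G$.

\emph{Step 3: translation.} For $0\leq v\leq\frac14$ let
\[
H(v)=\int\chi(u)\,e^{ir\rho(u+iv)}G_+(\rho(u+iv))\,du.
\]
For $v>0$, the Cauchy-Riemann equations and integration by parts move each $v$-derivative onto $\chi$. Since $\im(u+iv)^2\geq v$ and $|r|\leq cs\rho/2$, this gives $|H^{(j)}(v)|\lesssim\mu e^{-cs\rho^2v/2}$ for $0\leq j\leq d$. By Taylor's formula at $v=\frac14$ and the continuity of $H$ at $0$,
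\[
|H(0)|\lesssim\mu e^{-cs\rho^2/8}+\mu\int_0^{1/4}v^{d-1}e^{-cs\rho^2v/2}\,dv\lesssim\mu(1+s\rho^2)^{-d}.
\]
The integral to be estimated is $\rho H(0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $d\geq3$. Insert in \eqref{defK} a partition of unity $1=\sum_{\rho\in2^{\Z}}\chi(\theta/\rho)$ with $\chi\in C_0^\infty((\frac12,2))$.

If $|y|\leq cs\rho/2$, apply Lemma \ref{velocity} for each $\Theta$, with $r=\langle y,\Theta\rangle$ and the cut-off $u^{d-2}\chi(u)$. These values of $\rho$ contribute at most a constant times
\[
\sum_{\rho\in2^{\Z}}\mu\rho^{d-1}(1+s\rho^2)^{-d}\lesssim\mu s^{-\frac{d-1}2}.
\]

If $|y|>cs\rho/2$, use the formula \cite[Theorem 1.2.1]{So}
\[
\int_{\mathbb S^{d-2}}e^{i\langle\xi,\Theta\rangle}\,d\Theta=\sum_\pm e^{\pm i|\xi|}\beta_\pm(|\xi|),\qquad|\beta_\pm^{(j)}(u)|\lesssim u^{-\frac{d-2}2-j}\quad(u>0,\ j=0,1).
\]
The $BV$ norm of $\chi(\theta/\rho)\theta^{d-2}\beta_\pm(|y|\theta)$ is $\lesssim(\rho/|y|)^{(d-2)/2}\lesssim s^{-(d-2)/2}$. By \eqref{abel}, this value of $\rho$ contributes $\lesssim s^{-(d-2)/2}N_\rho$.
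\end{proof}

\section{The gallery modes in 2D}

Let $\omega\geq1$ and $0\leq X\leq A$. Let $I\subset[\frac12,2]$ be an interval and $\varphi$ a smooth real function on $I$. We estimate
\begin{equation}\label{defJ}
J=\int_Ie^{i\varphi(\eta)}\Ai(-z_X(\eta))\Ai(-z_A(\eta))\,d\eta,\qquad z_b(\eta)=\omega-b\eta^{2/3},
\end{equation}
with absolute constants.

We start with the size of the integrand. For $b\geq0$ and $\delta>0$,
\begin{equation}\label{sublevel}
\big|\{\eta\in[\tfrac12,2]:|z_b(\eta)|\leq\omega\delta\}\big|\lesssim\delta.
\end{equation}
Indeed, this is trivial for $\delta\geq\frac12$. If $\delta<\frac12$ and the set is not empty, then $b\gtrsim\omega$, so $|z_b'|\gtrsim\omega$. It follows that $\int_I|z_b/\omega|^{-1/2}\lesssim\int_0^\infty\min\{|I|,v^{-2}\}\,dv\lesssim|I|^{1/2}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{abs}
|J|\lesssim\int_I|z_Xz_A|^{-1/4}\,d\eta\lesssim\omega^{-1/2}|I|^{1/2}.
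\end{equation}

Where $z_b>0$, the phase of the Airy factor is $\zeta_b=\frac23z_b^{3/2}$. Differentiation gives
\begin{equation}\label{defB}
B_b:=\eta^{4/3}\zeta_b''=\frac29\,\omega b\,z_b^{-1/2},\qquad B_b'=\nu_bB_b,\quad\text{where }\nu_b=\frac b{3\eta^{1/3}z_b}.
\end{equation}

\subsection{The case of a dominant phase}

\begin{prop}\label{dominant}
\begin{enumerate}
\item If $|\varphi''|\geq M\geq4\omega^2$ on $I$, then $|J|\lesssim M^{-1/2}$.
\item If $|\varphi''(\eta)|\geq M|\eta-\eta_0|$ on $I$ for some $M>0$ and $\eta_0\in\R$, then $|J|\lesssim\omega^{1/6}M^{-1/3}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Cut $I$ into at most three intervals on which neither $z_X-1$ nor $z_A-1$ changes sign. Where $z_b\leq1$, keep $\Ai(-z_b)$ in the amplitude. Where $z_b\geq1$, expand it by \eqref{airy}; there $b\leq2^{2/3}\omega$, so $0\leq\zeta_b''\leq\omega^2$ by \eqref{defB}. Each resulting phase has second derivative at least $M/2$ in absolute value. Each amplitude has $BV$ norm $O(1)$, because $z_b$ is monotone. Now apply \eqref{vdc}.

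(2) Let $\ell=\max\{M^{-1/3},4\omega^2/M\}$. By (1), the region $|\eta-\eta_0|\geq\ell$ contributes $\lesssim(M\ell)^{-1/2}\leq M^{-1/3}$. The remaining interval contributes $\lesssim\ell$, which suffices if $\ell=M^{-1/3}$. By \eqref{abs} it also contributes $\lesssim\omega^{-1/2}\min\{1,\ell\}^{1/2}\leq\omega^{-1/2}\ell^{1/3}$, which suffices if $\ell=4\omega^2/M$.
\end{proof}

\subsection{The uniform estimate across the turning point}

\begin{prop}\label{turning}
Let $f=-\eta^{4/3}\varphi''$ and $M>0$. Assume that $f\geq M$ and $f'\leq0$ on $I$, and that
\[
\text{either}\quad f'\leq-M\ \text{ on }I\qquad\text{or}\qquad M\geq\omega^{3/2}.
\]
Then $|J|\lesssim\min\{\omega^{-1/2}M^{-1/4},M^{-1/2}\}$.
\end{prop}

\begin{proof}
If $M\geq16\omega^2$, the minimum is $M^{-1/2}$, and Proposition \ref{dominant}(1) applies because $|\varphi''|\geq M/4$. So let $M<16\omega^2$. It is then enough to prove $|J|\lesssim\omega^{-1/2}\delta_0^{1/2}$, where $\delta_0=M^{-1/2}>1/(4\omega)$.

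Cut $I$ into the interval where $|z_A|\leq\omega\delta_0$ and the intervals
\[
I_\delta^\pm=\{\eta\in I:\omega\delta<\pm z_A(\eta)\leq2\omega\delta\},\qquad\delta=\delta_0,2\delta_0,4\delta_0,\dots
\]
By \eqref{sublevel} and \eqref{abs}, the first interval contributes $\lesssim\omega^{-1/2}\delta_0^{1/2}$. On $I_\delta^-$ we have $|\Ai(-z_A)|\lesssim|z_A|^{-5/4}\lesssim(\delta_0/\delta)|z_A|^{-1/4}$. So $I_\delta^-$ contributes $\lesssim(\delta_0/\delta)\omega^{-1/2}\delta^{1/2}$, and the sum over $\delta$ is again $\lesssim\omega^{-1/2}\delta_0^{1/2}$.

On $I_\delta^+$ we have $z_X\geq z_A>\omega\delta$, and we expand both Airy factors by \eqref{airy}. This gives four integrals with amplitudes of $BV$ norm $\lesssim(\omega\delta)^{-1/2}$. Their phases are $\Phi=\varphi\pm(\zeta_A+\epsilon\zeta_X)$ with $\epsilon\in\{-1,1\}$, so that
\[
\eta^{4/3}\Phi''=\pm B-f,\qquad B=B_A+\epsilon B_X.
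\]
Since $X\leq A$, \eqref{defB} shows that $0\leq B_X\leq B_A$ and $0\leq\nu_X\leq\nu_A$. As $B'=\nu_AB_A+\epsilon\nu_XB_X$, for both values of $\epsilon$ we get
\begin{equation}\label{monotone}
0\leq B\leq2B_A,\qquad B'\geq\tfrac12\nu_AB.
\end{equation}

Put $L=\frac12(M/\delta)^{2/3}$. Then $L\leq M/2$, because $\delta\geq\delta_0$. We claim that the set $E\subset I_\delta^+$ where $|\eta^{4/3}\Phi''|\leq L$ is empty or an interval of length $\lesssim L\delta/M$.

With the minus sign, $E$ is empty, since $B+f\geq M$. With the plus sign, $B-f$ is nondecreasing by \eqref{monotone}, so $E$ is an interval, and $B\geq f-L\geq M/2$ on $E$. It remains to check that $(B-f)'\gtrsim M/\delta$ at every point of $E$.
\begin{itemize}
\item If $A\geq\omega/4$, then $\nu_A\gtrsim1/\delta$, and \eqref{monotone} gives $(B-f)'\geq B'\gtrsim M/\delta$.
\item If $A<\omega/4$, then $z_A>\omega/2$. Hence $\delta>1/4$ and $M\leq2B\leq4B_A<\omega^{3/2}$. The first alternative in the hypothesis must therefore hold, and $(B-f)'\geq M\geq M/(4\delta)$.
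\end{itemize}
This proves the claim.

Estimate the integral over $E$ by absolute values, and apply \eqref{vdc} on the at most two intervals that form $I_\delta^+\setminus E$. The contribution of $I_\delta^+$ is
\[
\lesssim(\omega\delta)^{-1/2}\big(L\delta/M+L^{-1/2}\big)\sim\omega^{-1/2}M^{-1/3}\delta^{-1/6}.
\]
The sum over $\delta$ is $\lesssim\omega^{-1/2}M^{-1/3}\delta_0^{-1/6}=\omega^{-1/2}M^{-1/4}$.
\end{proof}

\subsection{The sum over the modes and their phases}
Fix $\rho$, write $\theta=\rho\eta$ with $\eta\in[\frac12,2]$, and set
\[
p=\theta^2,\qquad q=\omega_k\theta^{4/3},\qquad\tau=\sqrt{m^2+p+q},\qquad W=\mu^2\rho^{-4/3}.
\]
Call $k$ \emph{active} if $\psi(\mu^{-1}\sqrt{p+q})\neq0$ for some $\eta\in[\frac12,2]$. For active $k$ we have, on all of $[\frac12,2]$,
\begin{equation}\label{active}
p+q\sim\mu^2,\qquad q\sim\mu^2\omega_k/W,\qquad\omega_k\lesssim W.
\end{equation}
Moreover $p/q=\theta^{2/3}/\omega_k$, so for active $k$
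\begin{equation}\label{smallrho}
\rho<2^7\quad\Longrightarrow\quad p\lesssim q\sim\mu^2\ \text{ and }\ \omega_k\sim W.
\end{equation}
Let $J_k$ be the supremum of $|J|$ over $I$ and $r\in\R$, where in \eqref{defJ} we take
\[
\omega=\omega_k,\qquad X=\rho^{2/3}x,\qquad A=\rho^{2/3}a,\qquad\varphi=r\rho\eta+t\tau.
\]

\begin{lemma}\label{sum}
If $J_k\lesssim Y(W/\omega_k)^{3/4}$ for all active $k$, then $N_\rho\lesssim\mu^2\rho^{1/3}Y$. In particular, this holds if $J_k\lesssim Y$ for all active $k$.
\end{lemma}

\begin{proof}
Since $p+q$ is monotone in $\eta$, the factor $\eta^{2/3}\psi(\mu^{-1}\sqrt{p+q})$ has $BV$ norm $O(1)$. By \eqref{defG}, \eqref{zeros} and \eqref{abel},
\[
N_\rho\lesssim\rho^{5/3}\sum_{k\text{ active}}\omega_k^{-1/2}J_k\lesssim\rho^{5/3}YW^{3/4}\sum_{1\leq k\lesssim W^{3/2}}k^{-5/6}\lesssim\rho^{5/3}YW=\mu^2\rho^{1/3}Y.\qedhere
\]
\end{proof}

\begin{lemma}\label{phase}
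The function $f=-\eta^{4/3}\varphi''$ satisfies
\[
f=\frac{tQ}{9\eta^{2/3}\tau^3},\qquad f'=-\frac{tR}{27\eta^{5/3}\tau^5},
\]
where
\begin{align*}
Q&=q(p+2q)-m^2(9p+2q),\\
R&=pq(p+4q)-m^2(45p^2+40pq+20q^2)+m^4(36p+4q).
\end{align*}
\end{lemma}

\begin{proof}
Let $D=\eta\partial_\eta$. Then $Dp=2p$, $Dq=\frac43q$ and $\tau D\tau=p+\frac23q$. Therefore
\[
\eta^2\tau^3\partial_\eta^2\tau=\tau^3(D^2-D)\tau=\tau^2(p+\tfrac29q)-(p+\tfrac23q)^2=-Q/9,
\]
which is the first formula. Differentiating it gives the second with $R=(9p+6q)Q-\tau^2(3DQ-2Q)$. Finally, substitute $3DQ-2Q=8pq+12q^2-m^2(36p+4q)$ and expand.
\end{proof}

\section{Dispersive estimates. Proof of Theorem \ref{main} in the high frequency case}

Take $\psi=\psi_1$ and $\mu=1/h>1$, so that $s\sim t/\mu$. We shall prove
\begin{equation}\label{goal}
\sum_\rho N_\rho\lesssim\mu^2(t\mu)^{-1/4}.
\end{equation}
This implies \eqref{HF}. For $t\mu\leq1$ the bound $|K_\mu|\lesssim\mu^d$ of Lemma \ref{size} is enough. For $t\mu\geq1$, Proposition \ref{reduction} and \eqref{goal} give
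\[
|K_\mu|\lesssim\mu^d(t\mu)^{-\frac{d-2}2}\big((t\mu)^{-1/2}+(t\mu)^{-1/4}\big)\lesssim h^{-d}(h/t)^{\frac{d-2}2+\frac14}.
\]

\subsection{The wave flow, and the Klein-Gordon flow for $\rho\geq2^7$}
In both cases $\tau\sim\mu$ for active $k$, and
\[
Q\geq\tfrac12q(p+q),\qquad R\geq\tfrac12pq(p+q).
\]
These inequalities are clear for $m=0$. For $m=1$ and $\rho\geq2^7$ we have $p,q\geq256$, hence $pq\geq128(p+q)$. They then follow from $Q\geq(q-9)(p+q)$ and $R\geq pq(p+q)-45(p+q)^2$.

By Lemma \ref{phase} and \eqref{active}, $f\gtrsim tq/\mu\gtrsim tpq/\mu^3$ and $-f'\gtrsim tpq/\mu^3$. So Proposition \ref{turning} applies, under its first alternative, with $M\sim(t\rho^2/\mu)(\omega_k/W)$. It gives
\[
J_k\lesssim W^{-1/2}(t\rho^2/\mu)^{-1/4}(W/\omega_k)^{3/4}.
\]
Lemma \ref{sum} yields $N_\rho\lesssim(\rho/\mu)^{1/2}\mu^2(t\mu)^{-1/4}$. The sum over dyadic $\rho\lesssim\mu$ satisfies the bound \eqref{goal}.

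\subsection{The Klein-Gordon flow for $\rho<2^7$}
Here $\varphi''$ may vanish. We state the estimate for all $\mu$, as it will also serve at low frequency.

\begin{prop}\label{KGsmall}
If $m=1$, $\mu>0$ and $\rho<2^7$, then $N_\rho\lesssim\mu^{5/3}\rho^{1/9}s^{-1/3}$.
\end{prop}

\begin{proof}
Let $k$ be active, and consider
\[
\Gamma=\frac Q{q^2}=2+\frac pq-\frac{9p}{q^2}-\frac2q.
\]
The functions $p/q$, $p/q^2$ and $1/q$ are positive multiples of $\eta^{2/3}$, $\eta^{-2/3}$ and $\eta^{-4/3}$. Thus every term of $\Gamma$ is nondecreasing, and the last one gives $\Gamma'\gtrsim\mu^{-2}$ by \eqref{smallrho}. If $\eta_0$ minimizes $|\Gamma|$ on $[\frac12,2]$, it follows that $|\Gamma(\eta)|\gtrsim\mu^{-2}|\eta-\eta_0|$. Also, \eqref{smallrho} shows that $\Gamma\geq1$ once $\mu$ exceeds a fixed constant. So $|\Gamma(\eta)|\gtrsim(1+\mu^{-2})|\eta-\eta_0|$ for every $\mu$. Since $\tau^2\sim1+\mu^2$, Lemma \ref{phase} gives
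\[
|\varphi''(\eta)|\sim t\mu^4\tau^{-3}|\Gamma(\eta)|\gtrsim s\mu^2|\eta-\eta_0|.
\]
By Proposition \ref{dominant}(2), $J_k\lesssim W^{1/6}(s\mu^2)^{-1/3}$. Now apply Lemma \ref{sum}.
\end{proof}

For $\mu>1$ this reads $N_\rho\lesssim\mu^2\rho^{1/9}t^{-1/3}$. Combining it with \eqref{trivial}, we get
\[
N_\rho\lesssim(\mu^2\rho^{1/9}t^{-1/3})^{3/4}(\mu\rho)^{1/4}=\rho^{1/3}\mu^2(t\mu)^{-1/4}.
\]
Summing over dyadic $\rho<2^7$ completes the proof of \eqref{goal}, and hence of \eqref{HF}.

\section{Dispersive estimates. Proof of Theorem \ref{main} in the low frequency case}

For $u>0$ let $\psi(u)=\phi(u)-\phi(2u)$. Then $\psi$ is supported in $[\frac34,2]$ and $\phi(u)=\sum_{j\geq0}\psi(2^ju)$, so
\[
\phi(\sqrt{-\Delta_F})u^m=\sum_{\mu=2^{-j},\ j\geq0}\re K_\mu.
\]
By Lemma \ref{size} the series converges uniformly and is $O(1)$. We may therefore assume $t\geq1$. Only the values $\rho\leq4\mu\leq4$ occur, so \eqref{smallrho} applies.

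\subsection{The wave flow}
Let $m=0$, so that $s=t/\mu$. For active $k$, Lemma \ref{phase} and \eqref{smallrho} give $f\gtrsim t\mu$ and $f'\leq0$, while $\omega_k^{3/2}\sim\mu^3/\rho^2$. Suppose that $\rho\geq C\mu t^{-1/2}$, with $C$ a large constant. Then Proposition \ref{turning} applies, under its second alternative, with $M\sim t\mu$. Hence $J_k\lesssim(t\mu)^{-1/2}$, and Lemma \ref{sum} gives $N_\rho\lesssim\mu^{3/2}\rho^{1/3}t^{-1/2}$. For $\rho<C\mu t^{-1/2}$ we use \eqref{trivial}. Altogether
\[
\sum_\rho N_\rho\lesssim\mu^{3/2}t^{-1/2}+\mu^2t^{-1/2}\lesssim\mu s^{-1/2}.
\]
By Proposition \ref{reduction}, $|K_\mu|\lesssim\mu s^{-(d-1)/2}\leq\mu t^{-(d-1)/2}$. Summing over $\mu$ proves \eqref{LFW}.

\subsection{The Klein-Gordon flow}
Let $m=1$, so that $s\sim t$. Propositions \ref{reduction} and \ref{KGsmall} give
\[
|K_\mu|\lesssim t^{-\frac{d-2}2}\big(\mu t^{-1/2}+\mu^{5/3}t^{-1/3}\big)\lesssim\mu\,t^{-\frac{d-2}2-\frac13}.
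\]
Summing over $\mu$ proves \eqref{LFKG} and completes the proof of Theorem \ref{main}. \qed

\end{document}
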